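\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\cost}{\mathrm{cost}}

\title{A Direct Algorithm for Multi-Level Aggregation\\ with Arbitrary Penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online multi-level aggregation (MLAP), requests appear at the nodes of a weighted rooted tree of depth $D$ and are served in batches. A batch pays for the subtree joining it to the root, and each request pays a penalty that depends on when it is served.

Azar and Iluz recently treated penalties that may rise and fall any number of times. They gave a randomized polynomial-time algorithm with ratio $O(D\log n\log(nDW))$, for $n$ requests and service windows of normalized length at most $W$. Their proof goes through three reductions, an algorithm for a new multicast problem, and the guessing of four parameters.

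We give a direct polynomial-time algorithm with ratio $O(D\log n\log(nW))$, analyzed in two short lemmas. It uses no reduction and guesses nothing. On general trees the definition of $W$ can be read in three ways. We prove the theorem under two of them, including the one that the original proof uses, and we show that no algorithm achieves the bound under the third.
\end{abstract}

\section{Introduction}

The \emph{Multi-Level Aggregation Problem} (MLAP) asks when to serve requests that arrive online at the nodes of a rooted tree. Requests served together share the cost of their paths to the root, but each has its own preferred times, expressed by a penalty function. Depth one gives the TCP Acknowledgment Problem, and depth two gives the Joint Replenishment Problem (JRP).

In the classical model, penalties only grow with time. Azar and Iluz~\cite{AI} dropped this assumption and allowed any Lipschitz penalty with a bounded service window. The purpose of this paper is to give a short, self-contained proof of their main theorem.

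\subsection{Our Results}\label{sec:results}

Normalize the penalties to be $1$-Lipschitz with minimum $0$. Each request has a \emph{scale}, a positive number no larger than the weight of its path to the root. Its \emph{service window} is the smallest interval containing all times at which its penalty is at most its scale. Let $W$ be the largest ratio of window length to scale, and $\kappa$ the largest ratio of path weight to scale. When the root edge has weight $1$ and all scales are $1$, this is the parameter $W$ of~\cite{AI}.

Our algorithm is $O(\kappa\log n\log(nW))$-competitive for every choice of scales (Theorem~\ref{thm:main}). It runs in polynomial time and knows neither $n$ nor $W$. The three upper bounds of~\cite{AI} are special cases, with $\log(nW)$ in place of $\log(nDW)$.

\begin{itemize}
\item On \emph{2-decreasing trees}, where weights at least halve along every downward path, scale $1$ gives $\kappa\le2$. The ratio is $O(\log n\log(nW))$.
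\item On \emph{general trees}, the proof in~\cite{AI} breaks the tree into 2-decreasing pieces and normalizes each piece by its own top edge. Taking the weight of that edge as the scale gives $\kappa\le 2D$ (Section~\ref{sec:scales}). The ratio is $O(D\log n\log(nW))$.
\item For \emph{constant depth}, and so for the JRP, the ratio is $O(\log n\log(nW))$.
\end{itemize}

The statement for general trees in~\cite{AI} can also be read with scale $1$ for every request, however heavy the lower edges are. There are then two possibilities. If the window limits when a request may be served, as the informal description in~\cite{AI} suggests, our algorithm is $O(\log n\log(nW))$-competitive on every tree (Theorem~\ref{thm:main}(b)). If the optimum may serve outside the windows, the bound is false: every algorithm has ratio $\Omega(n^{1/3})$, already for $D=2$ and $W=1$ (Theorem~\ref{thm:lower}). The same construction gives a lower bound of $\Omega(\log W/\log\log W)$ for $D=1$.

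\medskip
\noindent\textbf{Remark.} As in~\cite{AI}, the number $n$ in the upper bounds can be replaced by a local count $\bar n$ of requests. See Appendix~\ref{app:local}.

\subsection{Our Techniques}

The proof in~\cite{AI} makes the tree 2-decreasing, restricts services to a common grid of times, and translates the result into an incremental multicast problem. It then adapts the algorithm of Alon et al.~\cite{AAABN} to that problem. Along the way it guesses $n$, $W$, the number of multicast edges and the optimal cost, and restarts when a guess fails.

We stay on the original tree and in continuous time. Each request claims a region of logarithmic area above its window, in the plane of time and height. It is served at a point of a shared Poisson process inside that region. A single equation defines the region, by spending the same budget above every time of the window. One lemma charges these budgets to the optimum, and the other charges the algorithm to the budgets. The time resolution of order $1/n$, which fixes the grid in~\cite{AI}, appears only in our analysis. This is why nothing has to be guessed.

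The ingredients have known sources. Treating every service time as a separate copy of the tree is the idea of~\cite{AI}. So is the comparison with the optimum that shifts most requests slightly and serves the others alone. Our equation is an integrated form of the multiplicative update of Buchbinder and Naor~\cite{BN}, and the budgets play the role of their dual variables. Rounding all edges of a tree with one threshold comes from~\cite{AAABN}. Choosing among shared random points under a graph is correlated sampling, in the style of Kleinberg and Tardos~\cite{KT}. Our contribution is to combine these so that the reductions and restarts become unnecessary.

\subsection{Related Works}

\paragraph{The Joint Replenishment Problem.} With growing penalties, Buchbinder et al.~\cite{BKLMS} obtained ratio $3$. Moseley, Niaparast and Ravi~\cite{MNR} obtained a constant ratio for penalties that fall and then rise at rates common to all requests. Azar and Lewkowicz~\cite{AL} and Shmoys, Suriyanarayana and Umboh~\cite{SSU} allowed these penalties to differ between requests.

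\paragraph{The Multi-Level Aggregation Problem.} For growing penalties, the ratio $O(D^42^D)$ of Bienkowski et al.~\cite{B+} was reduced to $O(D^2)$ by Azar and Touitou~\cite{AT}, and to $2D$ by Ahmadian et al.~\cite{ACKPZ}. For arbitrary penalties, the only earlier online upper bound we know is that of~\cite{AI}. That paper also proves a deterministic lower bound of $4$ for $D=1$.

\paragraph{Online covering.} Alon et al.~\cite{AAABN} solved multicast on trees and non-metric facility location by rounding an online fractional solution. We follow the same two-stage plan. Offline, Chekuri and Ene~\cite{CE} applied threshold rounding to general submodular allocation costs.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:alg} contains the algorithm and its whole competitive analysis. Section~\ref{sec:lower} proves the lower bound, which the upper bound does not use, and Section~\ref{sec:concl} lists open problems. The appendix covers the implementation and the refinement to $\bar n$.

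\section{Preliminaries}\label{sec:prelim}

\subsection{The MLAP with arbitrary penalty functions}

We are given a rooted tree with positive edge weights, and $c(F)$ denotes the weight of an edge set $F$. Requests are numbered $1,\dots,n$ in order of arrival, with $n\ge2$. Request $j$ arrives at time $a_j\ge0$. It then reveals the path $P_j$ from its node to the root, and a penalty function $c_j:[a_j,\infty)\to[0,\infty)$.

A \emph{service} $(S,t)$ serves a set $S$ of requests at a time $t$ by which all of them have arrived. It costs
\[
\cost(S,t)=c(P(S))+\sum_{j\in S}c_j(t),\qquad\text{where } P(S)=\bigcup_{j\in S}P_j .
\]
Every request must be served, and $\OPT$ is the least total cost of doing so. The input does not depend on the algorithm's random choices.

As in~\cite{AI}, we rescale time so that all penalties are $1$-Lipschitz. We also subtract from each penalty its minimum, which can only increase the competitive ratio. Let $z_j$ be a time with $c_j(z_j)=0$.

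\subsection{Scales and service windows}\label{sec:scales}

Request $j$ has a scale $\tau_j\in(0,c(P_j)]$, known on arrival. Its window $w_j$ is the smallest interval containing $\{t\ge a_j:c_j(t)\le\tau_j\}$, and is assumed to be bounded. By the Lipschitz condition, $w_j$ contains $[z_j,z_j+\tau_j]$. The definitions of $W$ and $\kappa$ therefore give
\[
\tau_j\le |w_j|\le W\tau_j,\qquad \tau_j\le c(P_j)\le\kappa\tau_j .
\]

We check the bound $\kappa\le2D$ used in Section~\ref{sec:results}. The decomposition in~\cite{AI} leads from the lowest edge of $P_j$ to the top edge $g$ of its piece by repeatedly jumping to the nearest higher edge that is at least twice as heavy. Edges visited or skipped on the way weigh at most $c(g)$, and edges above $g$ weigh less than $2c(g)$. Hence $c(P_j)\le2D\,c(g)$. The algorithm itself never uses this decomposition.

\subsection{The Poisson process}

Let $\Pi$ be a Poisson process of rate one on the quadrant of points $p=(t,h)$ with $t,h\ge0$. We call $t$ the time of $p$ and $h$ its height. The analysis uses two standard facts~\cite{K}. A region $A$ of area $|A|$ misses $\Pi$ with probability $e^{-|A|}$. For a fixed measurable $f\ge0$, the expectation of $\sum_{p\in\Pi}f(p)$ is $\int f$.

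\section{Algorithm for the online MLAP}\label{sec:alg}

\begin{theorem}\label{thm:main}
There is a randomized online algorithm that serves every request inside its window and has the following guarantees on every tree.
\begin{enumerate}
\item[(a)] Its expected cost is $O(\kappa\log n\log(nW))\cdot\OPT$.
\item[(b)] If all scales are equal, its expected cost is $O(\log n\log(nW))$ times that of any solution that serves every request inside its window.
\end{enumerate}
It needs no advance knowledge of $n$, $W$ or $\kappa$. Its running time is polynomial in $n$, $W$, $\log\kappa$ and the size of the tree.
\end{theorem}

\paragraph{The algorithm.} When request $j$ arrives, do the following.

\begin{enumerate}
\item \textbf{Step function.} Let $\varepsilon_j=\tau_j/j^2$, and cut $w_j$ into $\lceil|w_j|/\varepsilon_j\rceil$ equal pieces. On each piece, let $\hat c_j$ be $\varepsilon_j$ plus the value of $c_j$ at the left end. Then $\hat c_j\ge\varepsilon_j$ and $c_j\le\hat c_j\le c_j+2\varepsilon_j$ on $w_j$.

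\item \textbf{Region.} Earlier requests have chosen regions $A_1,\dots,A_{j-1}$. The \emph{marginal cost} of $j$ at a point $p=(t,h)$ with $t\in w_j$ is
\[
m_j(p)=\hat c_j(t)+c\Bigl(P_j\setminus\bigcup_{i<j:\;p\in A_i}P_i\Bigr).
\]
Given a \emph{budget} $y_j\ge0$, define a height $x_j(t)$ for every $t\in w_j$ by
\begin{equation}\label{eq:rule}
\int_0^{x_j(t)}\frac{m_j(t,h)}{h+1/|w_j|}\,dh=y_j ,
\end{equation}
and let $A_j=\{(t,h):t\in w_j,\ 0\le h\le x_j(t)\}$. Choose the budget so that
\[
2\ln(j+1)\le|A_j|\le3\ln(j+1).
\]

\item \textbf{Assignment.} Assign $j$ to the earliest point of $\Pi$ in $A_j$. If there is none, schedule the \emph{private} service $(\{j\},z_j)$.
\end{enumerate}
When the time of a point of $\Pi$ comes, the requests assigned to it are served together.

\medskip
Step 2 is well defined. Since $m_j\ge\varepsilon_j$, the left side of~\eqref{eq:rule} increases continuously from $0$ to $\infty$ with $x_j(t)$. By induction on $j$, only finitely many different equations arise as $t$ varies, and $x_j$ is a step function. So $|A_j|$ increases continuously from $0$ to $\infty$ with $y_j$. The regions and budgets do not depend on $\Pi$. The algorithm is online because $w_j$ starts no earlier than $a_j$. The running time is checked in Appendix~\ref{app:impl}.

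\subsection{Fractional Solution}

The regions form a fractional solution. The first lemma shows that any service with a little room to move in time can pay for the budgets of its requests. Let
\[
\Lambda=\ln\bigl(1+6n^2W\ln(n+1)\bigr)=O(\log(nW)).
\]

\begin{lemma}\label{lem:budget}
Let $S$ be a nonempty set of requests and $\tau=\max_{j\in S}\tau_j$. Suppose that an interval $I$ of length at least $\tau/(2n)$ lies in the window of every $j\in S$. Then for every $t\in I$,
\[
\sum_{j\in S}y_j\le5\Lambda\cdot\cost(S,t).
\]
\end{lemma}

\begin{proof}
Shrink $I$ to length exactly $\tau/(2n)$, keeping $t$ in it. The regions have total area at most $3n\ln(n+1)$. By averaging, there is a time $s\in I$ with
\[
\sum_{j\in S}x_j(s)\le X:=6n^2\ln(n+1)/\tau .
\]
At any point $p=(s,h)$, an edge contributes to the marginal cost of at most one request whose region contains $p$, namely the first one that uses the edge. Hence
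\[
\sum_{j\in S:\;p\in A_j}m_j(p)\le C:=c(P(S))+\sum_{j\in S}\hat c_j(s).
\]
Now add up~\eqref{eq:rule} at time $s$ over $j\in S$. Since $|w_j|\le W\tau$, we get
\[
\sum_{j\in S}y_j\le\int_0^X\frac{C}{h+1/(W\tau)}\,dh=\Lambda C .
\]
Finally, $\hat c_j(s)\le c_j(t)+\tau/(2n)+2\tau/j^2$, so $C\le\cost(S,t)+4\tau$. This is at most $5\,\cost(S,t)$ because $\tau\le c(P(S))$.
\end{proof}

\subsection{Randomized Solution}

The second lemma shows that the budgets pay for the algorithm, whose cost we denote by $\ALG$.

\begin{lemma}\label{lem:cost}
$\displaystyle \mathbb E[\ALG]\le\bigl(1+3\ln(n+1)\bigr)\sum_{j}y_j+\OPT$.
\end{lemma}

\begin{proof}
Request $j$ needs a private service with probability $e^{-|A_j|}\le(j+1)^{-2}$, and that service costs $c(P_j)\le\OPT$. So the private services cost at most $\OPT$ in expectation.

The service at a point $p\in\Pi$ involves only requests with $p\in A_j$. Their marginal costs cover their penalties and the union of their paths, so the service costs at most $\sum_{j:\,p\in A_j}m_j(p)$. The expected total over $\Pi$ is therefore at most $\sum_j\int_{A_j}m_j$. The denominator in~\eqref{eq:rule} is at most $x_j(t)+1/|w_j|$, which gives
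\[
\int_{A_j}m_j=\int_{w_j}\int_0^{x_j(t)}m_j(t,h)\,dh\,dt
\le\int_{w_j}\Bigl(x_j(t)+\frac1{|w_j|}\Bigr)y_j\,dt=(|A_j|+1)\,y_j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(S,t)$ be a service of the solution we compare with. Put $\tau=\max_{j\in S}\tau_j$ and $\delta=\tau/(2n)$. By Lemma~\ref{lem:cost}, it suffices to bound $\sum_{j\in S}y_j$ by $O(\kappa\Lambda)\cdot\cost(S,t)$ in case (a), and by $O(\Lambda)\cdot\cost(S,t)$ in case (b).

(a) The requests of $S$ with $c_j(t)+\delta\le\tau_j$ have $[t,t+\delta]$ in their windows. By Lemma~\ref{lem:budget}, their budgets total at most $5\Lambda\,\cost(S,t)$. For every other $j\in S$, apply Lemma~\ref{lem:budget} to $\{j\}$ at time $z_j$, with $I=[z_j,z_j+\tau_j]$:
\[
y_j\le5\Lambda\,c(P_j)\le5\Lambda\kappa\,\tau_j\le5\Lambda\kappa\,\bigl(c_j(t)+\delta\bigr).
\]
These bounds total at most $5\Lambda\kappa\,\cost(S,t)$, since $n\delta\le\tau\le c(P(S))$.

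(b) Each window of $S$ contains $t$ and has length at least $\tau\ge2\delta$, so it contains $[t-\delta,t]$ or $[t,t+\delta]$. Split $S$ into two sets accordingly, and apply Lemma~\ref{lem:budget} to each.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We show that the ratio must depend on $W$, and that scale $1$ is the wrong choice on general trees when the optimum is unrestricted. The construction is a biased version of the familiar halving adversary for online covering (see~\cite{AAABN,BN}).

\begin{theorem}\label{thm:lower}
For every integer $k\ge2$, every randomized algorithm has ratio at least $k/12$ on instances with at most $k^3$ requests, in each of the following settings.
\begin{enumerate}
\item[(a)] The tree is a single edge, the scale is its weight, and $\log W=O(k\log k)$.
\item[(b)] The tree is a path of two edges, the root edge has weight $1$, and all windows at scale $1$ have length $1$.
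\end{enumerate}
\end{theorem}

\begin{proof}
Let $M=k^3$. All requests are at the leaf, and the path to it weighs $M$: one edge in (a), and edges of weights $1$ and $M-1$ in (b). Mark a sequence of times, $3M$ apart. First come $e_1,\dots,e_{k^2}$. After them comes a \emph{slot} $(\sigma,r)$ for every $r\in\{1,\dots,k\}$ and every string $\sigma\in\{0,1\}^{k^2}$ with at most $k$ zeros.

Draw independent bits $b_1,\dots,b_{k^2}$, each equal to $0$ with probability $1/k$. Round $i\le k^2$ is played if $b_1\cdots b_{i-1}$ has fewer than $k$ zeros. It releases $k$ requests $(i,1),\dots,(i,k)$ at time $e_i$. The slots of request $(i,r)$ are those $(\sigma,r)$ in which $\sigma$ begins with $b_1\cdots b_{i-1}1$. Its penalty is
\[
\min\{t-e_i,\ 2+d(t)\},
\]
where $d(t)$ is the distance from $t$ to its nearest slot. This function is $1$-Lipschitz, and its window at scale $1$ is $[e_i,e_i+1]$. There are $k^{O(k)}$ marked times, so $\log W=O(k\log k)$ at scale $M$.

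\emph{The optimum.} Let $R$ be the number of rounds played, and let $\sigma^*$ be $b_1\cdots b_R$ padded with ones. Serve each round with $b_i=0$ at time $e_i$; there are at most $k$ such rounds. Serve every other request $(i,r)$ at slot $(\sigma^*,r)$. This costs at most $kM+kM+2k^3\le3kM$.

\emph{The algorithm.} Fix its random choices. Charge a played round $i$ the amount $M$ if the algorithm performs a service during $[e_i,e_i+M]$. Otherwise charge it $kM$ if $b_i=0$, and nothing if $b_i=1$. The bits $b_1,\dots,b_{i-1}$ determine whether the round is played and whether that service occurs. So each played round has conditional expected charge $M$.

The algorithm pays at least the total charge. Indeed, in a round charged $kM$, each of the $k$ requests either pays a penalty of at least $M$ or is served within distance $M$ of one of its slots. No two such requests share a slot. This is clear for different $r$. If $i<i'$ and $b_i=0$, the slots of round $i$ have $\sigma_i=1$, while those of round $i'$ have $\sigma_i=0$. Thus no service is counted twice, and $\mathbb E[\ALG]\ge M\,\mathbb E[R]$.

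By Markov's inequality, the first $\lfloor k^2/2\rfloor$ bits contain fewer than $k$ zeros with probability at least $1/2$. Hence $\mathbb E[R]\ge k^2/4$, and on some instance the ratio is at least $(k^2M/4)/(3kM)=k/12$.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:concl}

The theorem of Azar and Iluz follows from one update rule and two estimates. The depth enters only through $\kappa$, so it disappears if the scale of each request is the weight of its whole path.

Two questions remain open here. Theorem~\ref{thm:lower} shows that the dependence on $W$ is nearly right, but we do not know whether the product $\log n\cdot\log W$ is necessary when running time is unlimited. We also do not know whether the factor $D$ is necessary when the scale is the heaviest edge of the path.

\appendix
\section{Further details for Section~\ref{sec:alg}}

\subsection{Implementation}\label{app:impl}

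We count arithmetic operations, evaluations of $\exp$ and $\ln$, and draws of uniform random numbers. A request supplies its window, a zero of its penalty, and a way to evaluate the penalty.

\paragraph{Regions.} The functions $\hat c_j$ have $O(n^3W)$ breakpoints altogether, and these include all breakpoints of the $x_j$. Between consecutive breakpoints, $m_j(t,h)$ depends only on $h$ and has at most $j$ steps. So for a given budget we can solve~\eqref{eq:rule} explicitly and compute $|A_j|$ in polynomial time.

Differentiating~\eqref{eq:rule} gives $\partial x_j/\partial y_j=(x_j+1/|w_j|)/m_j$, apart from finitely many corners. We have $\varepsilon_j\le m_j\le U_j$, where $U_j=c(P_j)+|w_j|+2\tau_j$. Hence $\ln(1+|A_j|)$, as a function of $y_j$, starts at $0$ and has slope between $1/U_j$ and $1/\varepsilon_j$. Its permitted values in Step~2 form an interval of length at least $1/4$. Binary search on $[0,U_j\ln(1+3\ln(j+1))]$ therefore finds a budget in $O(\log(n\kappa W))$ steps.

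\paragraph{Sampling.} We reveal $\Pi$ only as needed. For request $j$, sweep the unexplored part of $A_j$ from left to right until the swept area reaches an exponential random variable of mean one. If this happens before the part is exhausted, place a point uniformly on the vertical section where the sweep stopped. Mark the swept part as explored. The earliest point of $\Pi$ in $A_j$, if there is one, is now among the revealed points. Each request adds at most one point and one breakpoint, so the running time is polynomial in the worst case.

\paragraph{The unit of time.} The map $(t,h)\mapsto(\lambda t,h/\lambda)$ preserves areas, the law of $\Pi$ and equation~\eqref{eq:rule}. Step~1 only needs pieces on which $c_j$ varies by at most $\varepsilon_j$, and a Lipschitz bound for $c_j$ alone provides them. So the common Lipschitz constant need not be known in advance either.

\subsection{Replacing $n$ by $\bar n$}\label{app:local}

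Let $k_j$ be the number of requests $i\le j$ whose windows meet $w_j$, and let $\bar n=\max\{2,\max_jk_j\}$. Suppose every window ends within time $\Delta$ of its request's arrival, as the corresponding argument in~\cite{AI} assumes. Then each $k_j$ is at most the largest number of arrivals in an interval of length $\Delta$.

Run the algorithm with $\varepsilon_j=\tau_j/k_j^2$ and with $\ln(k_j+1)$ in the area bounds. If the windows of a set $S$ share a point, its $r$-th request has $k_j\ge r$. Thus $|S|\le\bar n$ and $\sum_{j\in S}k_j^{-2}\le\pi^2/6$. The proof of Lemma~\ref{lem:budget}, averaging over the regions of $S$ only, then works with $\bar n$ in place of $n$.

In the proof of Theorem~\ref{thm:main}, take $\delta=\tau/(2\bar n)$. At most $\bar n$ requests of a service $(S,t)$ have $t\in w_j$. The others satisfy $c(P_j)\le\kappa\,c_j(t)$ and need no term $\delta$. The same split bounds the expected cost of the private services of $S$:
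\[
\sum_{j\in S}\frac{c(P_j)}{(k_j+1)^{2}}\le c(P(S))+\kappa\sum_{j\in S:\;t\notin w_j}c_j(t).
\]
This replaces the additive term in Lemma~\ref{lem:cost} by $\kappa\cdot\OPT$ in case (a). In case (b) the last sum is empty. Both parts of Theorem~\ref{thm:main} therefore hold with $\bar n$ in the competitive ratio.

\end{document}
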